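\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\fD}{\mathfrak D}
\newcommand{\PP}{\mathbb P}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Det}{Det}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\rk}{rk}
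\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title[A fine moduli space of S-equivalence classes]
{A fine moduli space of\\ S-equivalence classes of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the theta functions of semistable sheaves on a projective
scheme are characterised by the formal properties of a determinant.
The solutions of these identities form a projective scheme, whose
geometric points are the S-equivalence classes. In characteristic zero
it is the usual moduli space, which thereby becomes a fine moduli space
with explicit equations. In general it is universally homeomorphic to
that space, commutes with every base change, and is embedded as a
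scheme by theta functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\Proj A$ be a closed subscheme of projective space over a ring
$R$, and let $P$ be a Hilbert polynomial. Through the work of Gieseker,
Maruyama, Simpson \cite{Si} and Langer \cite{La1,La2}, the semistable
sheaves on $X$ with Hilbert polynomial $P$ have a projective moduli
space $\cM$. This space only corepresents the moduli functor. In other
words, its defining property describes the morphisms out of $\cM$, and
leaves open what a morphism into $\cM$ is. Such a morphism need not come
from a family of sheaves, and different families may give the same one.
In positive and mixed characteristic there is the further difficulty
that invariant theory does not commute with base change.

Faltings \cite{Fa} proposed building the moduli space of bundles on a
curve from theta functions, and Seshadri \cite{Se} and Esteves \cite{Es}
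studied how much of the space these functions see. \'Alvarez-C\'onsul
and King \cite{AK} found theta functions for every $X$. A matrix
$\delta$ of homogeneous elements of $A$ acts on the spaces $H^0(E(i))$
of a sheaf $E$. When the resulting linear map is square, it has a
determinant $\theta_E(\delta)$. They proved that these functions embed
$\cM$ in a projective space, as a scheme in characteristic zero, but only
as a set at the strictly semistable points in characteristic $p$.

Here we prove a converse: we determine which functions of $\delta$ are
of the form $\theta_E$, and we do so in families. Evidently $\theta_E$
is a polynomial in the entries of $\delta$ and satisfies
\begin{equation}\label{eq:intro}
 \theta(\delta\delta')=\theta(\delta)\theta(\delta'),\qquad
 \theta(\delta\oplus\delta')=\theta(\delta)\theta(\delta').
\end{equation}
Its values on scalar and permutation matrices are prescribed by $P$,
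and it does not vanish identically on the matrices used in \cite{AK}.
We call any function with these properties a non-degenerate
\emph{theta law} (Definition~\ref{def:law}). The definition makes sense
over every $R$-algebra and involves no sheaf. As with homogeneous
coordinates, theta laws are taken up to rescaling.

Our main result, Theorem~\ref{thm:main}, is that non-degenerate theta
laws are represented by a projective scheme $\cT$, and that
$E\mapsto\theta_E$ induces a finite universal homeomorphism
\[
 \pi\colon\cM\to\cT.
\]
In characteristic zero $\pi$ is an isomorphism. This identifies the
functor of points of $\cM$ and shows that \eqref{eq:intro}, with the
normalisations, is a complete set of equations for it. In general $\pi$
is an isomorphism over the stable locus. Moreover, $\cT$ commutes with
arbitrary base change, and the theta functions of \cite{AK} embed it as
a scheme at all points. We do not prove that $\pi$ is an isomorphism at
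strictly semistable points in characteristic $p$. There the last two
assertions concern $\cT$, and not $\cM$.

The model for the theorem is affine. Semisimple representations of an
algebra are parametrised by its traces in characteristic zero, after
Procesi \cite{Pr}, and by its determinants in general, after Chenevier
\cite{Ch} and Wang-Erickson \cite{WE}. Rydh \cite{Ry} treats
zero-cycles in a similar way. These results do not apply directly here.
Multiplication by $A$ raises degrees, so that the only endomorphisms in
sight are triangular and their determinants know nothing about $E$.

The key step is therefore to extend an abstract theta law to the
universal localisation in which some of the matrices $\delta$ are
inverted (Proposition~\ref{prop:extend}). We do this by a Schur
complement formula, as is done for rank functions in the theory of Cohn
and Schofield \cite{Sc}. The use of such localisations as charts on
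quiver moduli spaces goes back at least to Adriaenssens and Le Bruyn
\cite{AL}. To ensure that the modules produced in this way come from
sheaves, we use a whole interval of degrees, as in \cite{BCHR}, where
\cite{AK} uses two. The scheme $\cT$ turns out not to depend on the
interval (Proposition~\ref{prop:indep}). Boundedness, and the comparison
of semistability in \cite{AK}, are taken as known.

\section{Background on sheaves, determinants and localisation}

This section fixes notation and states the results that we quote.
The ring $R$ is of finite type over $\ZZ$ or over a field, and
$A=R[x_0,\dots,x_N]/J$. The ideal $J$ is generated by forms of positive
degree at most $e$, where $e\geq2$. The numerical polynomial $P$ has
degree at most $N$ and positive leading coefficient.

\subsection{Sheaves and matrices}

Let $I$ be a finite set of integers on which $P$ is positive, and let
$B$ be a commutative $R$-algebra. The category $\cA=\cA_{I,B}$ has as
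objects the finite sequences $a=(a_1,\dots,a_s)$ in $I$. A morphism, or
\emph{matrix}, $\delta\colon a\to b$ has entries
$\delta_{qp}\in A_{b_q-a_p}\otimes_RB$. Direct sum is concatenation.
Put $\rk a=\sum P(a_p)$ and call $\delta$ \emph{balanced} if
$\rk a=\rk b$. A matrix \emph{of type $(i,j)$} is a balanced matrix
$i^{\oplus v}\to j^{\oplus u}$ with $u,v>0$.

An \emph{$I$-module} is a $B$-linear functor $M$ from $\cA$ to
$B$-modules. Thus it consists of $B$-modules $M_i$, for $i\in I$, with a
graded action of $A$. A sheaf $E$ on $X_B$ gives the $I$-module
$\Gamma_IE$ with terms $H^0(E(i))$. For $i<j$, an $\{i,j\}$-module is a
Kronecker module. Over a field it is semistable if
$\dim M'_i\dim M_j\leq\dim M_i\dim M'_j$ for all submodules $M'$, and
stable if the inequality is strict for the non-zero proper ones.

By a \emph{stable factor} we mean a summand of $\gr E$ which is stable,
where $E$ is a semistable sheaf with Hilbert polynomial $P$ on a
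geometric fibre of $X$.

\begin{theorem}[{\cite[Theorems 3.4, 5.10, 7.1 and \S6.5]{AK}}]
\label{thm:AK}
There are integers $n_0$, and $m_0(i)>i$ for $i\geq n_0$, such that the
following hold on every geometric fibre $X_k$, for all $i\geq n_0$ and
$j\geq m_0(i)$.
\begin{enumerate}
\item[(a)] A semistable sheaf $E$ with Hilbert polynomial $P$ is
$n_0$-regular, and $\Gamma_{\{i,j\}}E$ is semistable.
\item[(b)] A stable factor $E'$ is $n_0$-regular, and
$\Gamma_{\{i,j\}}E'$ is stable. For any sheaf $F$, every map
$\Gamma_{\{i,j\}}E'\to\Gamma_{\{i,j\}}F$ comes from a map $E'\to F$.
\item[(c)] A Kronecker module of dimension $(P(i),P(j))$ is semistable
if and only if it inverts some matrix of type $(i,j)$.
\end{enumerate}
\end{theorem}

This is obtained by applying \cite{AK} to $\PP^N$ over $\ZZ$. We also
arrange that $P(i)>0$ for $i\geq n_0$, and we call the pairs $(i,j)$ in
the theorem \emph{admissible}. Recall that $\cM$ is projective over $R$,
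that its geometric points are the S-equivalence classes, and that it
corepresents the moduli functor, also after any flat base change on
$\cM$ \cite[\S\S6.4--6.5]{AK}.

\subsection{Determinants of algebras}

A \emph{polynomial law} on a $B$-module $V$ is a family of maps
$V\otimes_BB'\to B'$, natural in the commutative $B$-algebra $B'$. Those
homogeneous of degree $d$ correspond to linear forms on the $d$-th
divided power of $V$ \cite{Ro}. The \emph{coefficients} of a law are the
coefficients of its values on the elements $\sum t_\nu v_\nu$, where the
$t_\nu$ are indeterminates. A \emph{determinant} of dimension $d$ on an
associative $B$-algebra $C$ is a unital multiplicative law $D$ on $C$,
homogeneous of degree $d$. We need the following facts, in which $B$ is
noetherian and $C$ is finitely generated.

\begin{enumerate}
\item[(D1)] Determinants of dimension $d$ on the base changes of $C$ are
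represented by an affine $B$-scheme $\Det_d(C)$ of finite type
\cite[Propositions 1.6, 2.38]{Ch}.
\item[(D2)] Over an algebraically closed field, $D$ is the determinant
of a unique semisimple representation \cite[Theorem 2.12]{Ch}.
\item[(D3)] $D$ factors through its Cayley--Hamilton quotient $\bar C$,
which is a finite $B$-module \cite[Proposition 2.13]{WE}. If $B$ is
artinian local with algebraically closed residue field, then the simple
$\bar C$-modules are the factors of the representation that (D2)
attaches to the reduction of $D$ \cite[\S2]{Ch}.
\item[(D4)] The map $\Rep_d(C)\to\Det_d(C)$ from the representation
scheme is a categorical quotient by $\GL_d$ if $\QQ\subset B$
(\cite{Pr}, \cite[Proposition 2.3]{Ch}). In general it is a
$\PGL_d$-torsor over the open set of absolutely irreducible
determinants, where $\bar C$ is an Azumaya algebra with reduced norm $D$
\cite[Corollary 2.23]{Ch}.
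\end{enumerate}

\subsection{Universal localisation}

For a finite set $\sigma$ of balanced matrices, let
$\cC=\sigma^{-1}\cA$ be the $B$-linear category, with the same objects,
obtained by adjoining the entries of their inverses. Its modules are the
$I$-modules which invert $\sigma$, and its formation commutes with base
change. Equivalently, they are the modules over the finitely generated
algebra $C=\End_\cC(\bigoplus_{i\in I}i)$.

Let $\Sigma$ be the class generated by $\sigma$ and the isomorphisms of
$\cA$ under composition and the formation of block triangular matrices.
Every morphism of $\cC$ has the form $ys^{-1}x$, with $s\in\Sigma$ and
$x,y$ in $\cA$. If $B$ is local, the objects of $\cA$ account for all
its finitely generated projective modules. Malcolmson's criterion
(\cite{Ma}, \cite[Theorem 4.2]{Sc}) then says that $ys^{-1}x=0$ only if
there is an equation in $\cA$
\begin{equation}\label{eq:malc}
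 \mat{s&0&0&x\\0&s_1&0&0\\0&0&s_2&x_2\\y&y_1&0&0}
 =\mat{p\\u}\mat{q&v},\qquad s_1,s_2,p,q\in\Sigma,
\end{equation}
in which $pq$ is the upper left three by three block.

\subsection{Test rings}

A \emph{test ring} is an artinian local $R$-algebra with algebraically
closed residue field.

\begin{lemma}\label{lem:test}
A morphism of $R$-schemes of finite type which is injective on points
with values in test rings is a monomorphism. If it is bijective on such
points, it is an isomorphism.
\end{lemma}

\begin{proof}
Injectivity for fields and dual numbers makes the morphism radicial and
unramified, hence a monomorphism. Each local ring of the target has a
flat noetherian local extension $(O,\mathfrak m)$ with algebraically
closed residue field. In the bijective case the morphism has a section
over each $O/\mathfrak m^r$, so is an isomorphism there. By the local
criterion it is flat, and a faithfully flat monomorphism of finite
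presentation is an isomorphism.
\end{proof}

\section{Sheaves as truncated modules}

We now show that, on a long enough interval $I$, no information is lost
or gained in passing from sheaves to $I$-modules. Extensions and
families are treated in \S\ref{sub:ext}. In \S\ref{sub:good} we exclude
semistable modules which do not come from sheaves.

\subsection{Extensions and families}\label{sub:ext}

For a test ring $B$ with residue field $k$, let $\cS_B$ be the category
of coherent sheaves on $X_B$ which have a finite filtration by stable
factors on $X_k$. They need not be flat over $B$.

\begin{proposition}\label{prop:trunc}
Let $I=[n,m]$, with $n\geq n_0$ and $m\geq n+e$.
\begin{enumerate}
\item[(a)] $\Gamma_I$ is an exact equivalence, with exact inverse, from
$\cS_B$ to the category of $I$-modules over $B$ having a finite
filtration by modules $\Gamma_IE'$, for stable factors $E'$.
\item[(b)] Over a noetherian base, $\Gamma_I$ identifies flat families
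of semistable sheaves with Hilbert polynomial $P$ with those locally
free $I$-modules whose geometric fibres come from such sheaves.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $S=B[x_0,\dots,x_N]$. Truncation to $I$ of graded $S$-modules in
degrees $\geq n$ has a left adjoint $\Phi$, and $\Phi(M)$ truncates to
$M$. If $E'$ is $n$-regular on $\PP^N_k$, then
$G=\bigoplus_{i\geq n}H^0(E'(i))$ has a linear resolution over
$S\otimes k$. Thus its Koszul homology $\Tor^S_q(G,B)$ lies in degree
$n+q$, and so $\Tor_q^S(G,k)$ lies in degrees $[n,n+q]$. The first three
terms of the minimal $S$-resolution of $G$ are therefore generated in
degrees belonging to $I$. Truncating them and applying $\Phi$ gives
\[
 \Phi(\Gamma_IE')=G,\qquad L_1\Phi(\Gamma_IE')=0.
\]
Hence $\Phi$ is exact on iterated extensions $M$ of such modules. By
regularity and the five lemma, $\Phi(M)$ is the module of sections, in
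degrees $\geq n$, of its associated sheaf. It is generated in degree
$n$, so it is killed by $J$ when $M$ is, as $m\geq n+e$. The five lemma
also shows that this construction recovers $E\in\cS_B$ from $\Gamma_IE$.
This proves (a).

For (b), regularity makes $\Gamma_I$ commute with base change on the
families in question, and $\Phi$ always does so. Let $M$ be a locally
free module as in the statement. Over a test ring,
$\Phi(M)\otimes V=\Phi(M\otimes V)$ is exact in the finite module $V$,
by (a). As in Lemma~\ref{lem:test}, it follows that $\Phi(M)$ is flat
over any noetherian base. Its sheaf is thus a flat family on $X$, and
the unit and counit are isomorphisms because they are so on fibres.
\end{proof}

\subsection{Good intervals}\label{sub:good}

\begin{definition}
An interval $I=[n,m]$, with $n\geq n_0$ and $m\geq n+\max(e,N)$, is
\emph{good} if
\begin{enumerate}
\item the admissible pairs in $I$ make $I$ a connected graph;
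\item over an algebraically closed field, an $I$-module $M$ with
$\dim M_i=P(i)$, whose restriction to each admissible pair is
semistable, is $\Gamma_IE$ for a semistable sheaf $E$ with Hilbert
polynomial $P$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:good}
For each $n\geq n_0$, the interval $[n,m]$ is good for all large $m$.
\end{proposition}

\begin{proof}
Every $j\geq m_0(n)$ is joined to $n$. For large $m$, the remaining
vertices are joined to $m$. This gives (1).

For (2), first consider a module $M$ as in (2), but defined in all
degrees $\geq n$. Semistability implies that $M_n$ generates $M_j$ for
$j\geq m_0(n)$. So $M$ is finitely generated, and its sheaf $E$ has
Hilbert polynomial $P$. If $P'$ is the Hilbert polynomial of a non-zero
subsheaf, then
\[
 P'(i)P(j)\leq P(i)P'(j)\qquad\text{for all large $i$ and all }
 j\geq m_0(i).
\]
Letting $j\to\infty$ shows that $E$ is pure and semistable. A non-zero
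element of the kernel of $M_i\to H^0(E(i))$ would generate zero in $M_j$
for large $j$, contrary to semistability. Counting dimensions, these
maps are isomorphisms.

Now put $m_1=\max(m_0(n),n+e)$. In the affine $R$-scheme of
$[n,m]$-modules with bases, consider the set $Y_m$ of points which
satisfy the hypothesis of (2), but whose truncation to $[n,m_1]$ does
not come from a semistable sheaf with Hilbert polynomial $P$. It is
constructible, by boundedness and Chevalley's theorem, and truncation
maps $Y_{m+1}$ to $Y_m$. We have just shown that the inverse limit is
empty. By compactness of the constructible topology, $Y_m$ is empty for
large $m$.

For such $m$, let $M$ be as in (2), with truncation
$\Gamma_{[n,m_1]}E$. The adjunction in the proof of
Proposition~\ref{prop:trunc} gives a map $\Gamma_{[n,m]}E\to M$. It is
bijective in degrees $\leq m_1$ and surjective in degrees $\geq m_0(n)$,
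so it is an isomorphism.
\end{proof}

From now on $I$ is good. If $\sigma$ contains a matrix of each
admissible type in $I$, then every finite-dimensional $\cC$-module has
dimension vector proportional to $(P(i))$, by connectedness. In
particular, if $E'$ is a stable factor and $\Gamma_IE'$ inverts
$\sigma$, then $\Gamma_IE'$ is a simple $\cC$-module, by
Theorem~\ref{thm:AK}(b).

\section{Theta laws}

Theta laws are defined in \S\ref{sub:def} and extended to universal
localisations in \S\ref{sub:loc}. This brings them within reach of
(D1)--(D3), which we use in \S\ref{sub:testlaws} to describe them over
test rings and in \S\ref{sub:rep} to construct the scheme $\cT$.

\subsection{The definition}\label{sub:def}

\begin{definition}\label{def:law}
A \emph{theta law} over $B$ assigns to each balanced matrix $\delta$,
over each commutative $B$-algebra $B'$, an element
$\theta(\delta)\in B'$, naturally in $B'$, so that
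\begin{enumerate}
\item[(T1)] $\theta(1)=1$ and
$\theta(\delta\delta')=\theta(\delta)\theta(\delta')$;
\item[(T2)] $\theta(\delta\oplus\delta')=\theta(\delta)\theta(\delta')$;
\item[(T3)] $\theta(t\cdot1_i)=t^{P(i)}$ for $t\in B'$, and the
transposition $i\oplus j\to j\oplus i$ has value $(-1)^{P(i)P(j)}$.
\end{enumerate}
It is \emph{non-degenerate} if, at each geometric point of $\Spec B$ and
for each admissible pair $(i,j)$ in $I$, it is non-zero on some matrix
of type $(i,j)$.
\end{definition}

The \emph{weight} of a balanced matrix $a\to b$ is
$w=\sum[b_q]-\sum[a_p]$. It lies in the direct summand
$\Lambda=\ker(P\colon\ZZ^I\to\ZZ)$ of $\ZZ^I$. A homomorphism
$c\colon\Lambda\to B^\times$ \emph{rescales} $\theta$, by multiplying
its values on matrices of weight $w$ by $c(w)$. We write $\cT=\cT_I$ for
the Zariski sheaf associated with the functor
\[
 B\mapsto\{\text{non-degenerate theta laws over }B\}/\text{rescaling}.
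\]
An $I$-module $M$, with $M_i$ free of rank $P(i)$ and with chosen bases,
has the theta law $\delta\mapsto\det M(\delta)$. Changing the bases
rescales it.

\begin{lemma}\label{lem:formal}
Let $\theta$ satisfy \textup{(T1)--(T3)} on $\cA$, or on a localisation
of $\cA$.
\begin{enumerate}
\item[(a)] On a block triangular matrix with balanced diagonal blocks,
$\theta$ is the product of its values on those blocks.
\item[(b)] Let $f$ be an endomorphism of $a=(a_1,\dots,a_s)$, and put
$r=\rk a$. There are $g_p\in\End(a_p)[t]/(t^{r+1})$, given by universal
non-commutative polynomials in the entries of $f$, such that $\theta(f)$
is the coefficient of $t^r$ in $\prod_p\theta(g_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $B'[t,t^{-1}]$ the matrices $\smat{1&tx\\0&1}$ and
$\smat{1&x\\0&1}$ are conjugate. So the polynomial
$\theta\smat{1&tx\\0&1}$ is constant, and equal to $1$. Then
\[
 \mat{\delta&x\\0&\delta'}=
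 \mat{1&0\\0&\delta'}\mat{1&x\\0&1}\mat{\delta&0\\0&1}
\]
gives (a), the lower triangular case being the same. For (b), $\theta$
is homogeneous of degree $r$ on $\End(a)$, so $\theta(f)$ is the
coefficient of $t^r$ in $\theta(1+tf)$. Modulo $t^{r+1}$, Gaussian
elimination writes $1+tf$ as a diagonal matrix $(g_p)$ multiplied on
either side by unitriangular ones.
\end{proof}

Thus $\theta$ is unchanged by elementary row and column operations. By
(T3), it is also unchanged when the block rows and block columns are
permuted simultaneously, provided the diagonal blocks are balanced.

\subsection{Extension to the localisation}\label{sub:loc}

\begin{proposition}\label{prop:extend}
If a theta law $\theta$ takes unit values on $\sigma$, then it extends
uniquely to a natural function on the balanced morphisms of $\cC$
satisfying \textup{(T1)--(T3)}. For $s\in\Sigma$, the extension is given
by
\begin{equation}\label{eq:schur}
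 \theta(z-ys^{-1}x)=\theta(s)^{-1}\,\theta\mat{s&x\\y&z}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:formal}(a), $\theta$ takes unit values on $\Sigma$,
and any extension satisfies \eqref{eq:schur}. To check that the formula
is well defined, we may assume that the base is local. We first show
that, if $ys^{-1}x$ is the image of a matrix $h$ of $\cA$, then
\begin{equation}\label{eq:elim}
 \theta\mat{s&x\\y&z}=\theta(s)\,\theta(z-h).
\end{equation}
Replacing $s,x,y,z$ by $s\oplus1$, $\smat{x\\h}$, $(y\ \ {-1})$, $z-h$
does not alter the left side and reduces us to $h=0$. Now put $z$ in the
lower right corner of the matrix in \eqref{eq:malc}. By
Lemma~\ref{lem:formal}(a), the value of $\theta$ on the result is
$\theta(s_1)\theta(s_2)\theta\smat{s&x\\y&z}$. But the result is also
equal to
\[
 \mat{p&0\\0&1}\mat{1&v\\u&z}\mat{q&0\\0&1}.
\]
As $uv=0$, its value is
$\theta(pq)\theta(z)=\theta(s)\theta(s_1)\theta(s_2)\theta(z)$. This
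proves \eqref{eq:elim}.

Suppose next that $z-ys^{-1}x=z'-y's'^{-1}x'$, and consider
\[
 \mat{s&0&0&x\\0&s'&0&x'\\0&0&s'&x'\\y&-y'&y'&z}.
\]
We may apply \eqref{eq:elim} to eliminate the second and third blocks,
whose contributions cancel. We may also apply it to the first and
second, whose contribution is $z-z'$. Comparing the answers gives
\[
 \theta(s')^2\,\theta\mat{s&x\\y&z}
 =\theta(s)\theta(s')\,\theta\mat{s'&x'\\y'&z'}.
\]
So \eqref{eq:schur} is well defined, and it is natural in the base.

Properties (T2) and (T3) are inherited. For (T1), note that
\[
 \mat{1&0&0\\0&s&x\\0&y&z}\mat{s'&0&x'\\0&1&0\\y'&0&z'}
 =\mat{s'&0&x'\\xy'&s&xz'\\zy'&y&zz'}.
\]
The upper left two by two block on the right lies in $\Sigma$, and its
Schur complement is $(z-ys^{-1}x)(z'-y's'^{-1}x')$.
\end{proof}

In particular, $\theta$ restricts to a determinant $D_\theta$ on $C$, of
dimension $d=\sum_{i\in I}P(i)$. For $g\in\End_\cC(i)$ we have
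$\theta(g)=D_\theta(g\oplus1)$. By Lemma~\ref{lem:formal}(b), $D_\theta$
therefore determines $\theta$ on all endomorphisms in $\cC$.

\subsection{Theta laws over test rings}\label{sub:testlaws}

\begin{proposition}\label{prop:local}
Let $\theta$ be a theta law over a test ring $B$, with residue field
$k$. Suppose that $\sigma$ contains a matrix of each admissible type and
that $\theta$ takes unit values on $\sigma$.
\begin{enumerate}
\item[(a)] If $\rk a=\rk b$, there is $\phi\colon a\to b$ in $\cC$ such
that $\theta(\phi)$ is a unit.
\item[(b)] Any theta law $\theta'$ with unit values on $\sigma$ and with
$D_{\theta'}=D_\theta$ is a rescaling of $\theta$.
\item[(c)] Over $k$, the law $\theta$ is a rescaling of the law of a
semisimple $\cC$-module, which is unique up to isomorphism.
\item[(d)] $\theta$ factors through the quotient $\bar\cC$ of $\cC$
corresponding to the Cayley--Hamilton quotient of $D_\theta$.
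\end{enumerate}
\end{proposition}

\begin{proof}
By (D2), the reduction of $D_\theta$ comes from a semisimple module $M$,
and (T3) gives $\dim M_i=P(i)$. The reduction of $\theta$ agrees with
$\det M$ on all endomorphisms. Each simple summand $M'$ of $M$ has
dimension vector proportional to $(P(i))$, so $\dim M'(a)=\dim M'(b)$.
By the density theorem, there are $\phi\colon a\to b$ and
$\psi\colon b\to a$ in $\cC$ which $M$ inverts. Then
$\theta(\psi)\theta(\phi)=\theta(\psi\phi)$ is a unit, proving (a).

For any $f\colon a\to b$ we now have
\begin{equation}\label{eq:reduce}
 \theta(f)=\theta(\psi)^{-1}\theta(\psi f),
\end{equation}
where $\psi f$ is an endomorphism. With Lemma~\ref{lem:formal}(b), this
gives (d).

In (b), the two laws agree on endomorphisms. So $\theta'(\psi)$ is a
unit, and \eqref{eq:reduce} shows that $\theta'=c(a,b)\theta$ on
morphisms $a\to b$, for a unit $c(a,b)\in B$. By (a) and (T1)--(T3),
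these units are multiplicative under composition and direct sum, and
equal to $1$ when $b$ is a permutation of $a$. If $(a,b)$ and $(a',b')$
have the same weight, then $b\oplus a'$ is a permutation of
$a\oplus b'$, so $c(a,b)=c(a',b')$. Hence $c$ is a homomorphism on
$\Lambda$. This proves (b), and (c) follows from (b) and (D2).
\end{proof}

\subsection{The representing scheme}\label{sub:rep}

Theta laws are represented by an affine scheme $\Spec\fD$. The ring
$\fD$ is the symmetric algebra on the sum of the $(\rk a)$-th divided
powers of the modules $\cA_{I,R}(a,b)$, for $\rk a=\rk b$, modulo the
coefficients of the identities (T1)--(T3). It is graded by $\Lambda$,
and the non-degenerate laws form an open subscheme, invariant under the
torus $\Hom(\Lambda,\mathbb G_m)$.

Let $R'$ be a polynomial ring in finitely many variables over $R$. Call
a finite set $\sigma$ of balanced matrices over $R'$ a \emph{chart} if
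it contains one of each admissible type and its weights generate
$\Lambda$. Let $\cT_\sigma\subset\cT_{R'}$ be the open subfunctor where
$\theta$ takes unit values on $\sigma$.

\begin{proposition}\label{prop:rep}
The functor $\cT$ is represented by a scheme locally of finite type over
$R$. It is covered by the images of the $\cT_\sigma$, and for each chart
$\theta\mapsto D_\theta$ is a closed immersion
$\cT_\sigma\to\Det_d(C)$.
\end{proposition}

\begin{proof}
Consider a non-degenerate law over an algebraically closed field. By
Proposition~\ref{prop:local}(a) and \eqref{eq:schur}, the weights of the
matrices on which it is non-zero generate $\Lambda$. Hence the
non-degenerate locus is covered by spectra of localisations of $\fD$
which have homogeneous units of every weight. Such a ring is a Laurent
polynomial ring over its degree zero part. The spectra of the degree
zero parts glue to a scheme, over which the non-degenerate locus is a
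Zariski torsor for the torus. This scheme represents $\cT$. Replacing
finitely many of the above matrices by matrices with indeterminate
coefficients gives a chart whose image contains the given point.

Now $\cT_\sigma$ is the spectrum of the degree zero part of
$(\fD\otimes R')[\theta(\sigma)^{-1}]$. This part is generated by the
coefficients of the laws $f\mapsto\mu\,\theta(f)$, where $f$ runs over
the matrices $a\to b$ and $\mu$ is a Laurent monomial in
$\theta(\sigma)$ of the opposite weight. We have $\mu=\theta(\phi)$,
where $\phi$ is a direct sum of elements of $\sigma$ and their inverses.
Since $f\oplus\phi$ has weight zero, it is an endomorphism up to a
permutation. By Lemma~\ref{lem:formal}(b), the generators are thus
polynomials in the coefficients of $D_\theta$. So
$\cT_\sigma\to\Det_d(C)$ is a closed immersion, and $\cT_\sigma$ is of
finite type by (D1). As the maps $\cT_\sigma\to\cT$ are smooth and
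jointly surjective, $\cT$ is locally of finite type.
\end{proof}

\section{The fine moduli space}

We can now compare $\cT$ with $\cM$. We identify their points in
\S\ref{sub:points}, embed $\cT$ by theta functions in \S\ref{sub:sep},
and compare scheme structures in \S\ref{sub:comp}. The dependence on $I$
is removed in \S\ref{sub:indep}, and the results are collected in
\S\ref{sub:conc}.

\subsection{Geometric points}\label{sub:points}

A flat family $E$ of semistable sheaves with Hilbert polynomial $P$ has,
locally on the base, the theta law $\theta_E$ of $\Gamma_IE$. It is
non-degenerate by Theorem~\ref{thm:AK}. Since $\cM$ corepresents the
moduli functor, we obtain a morphism $\pi\colon\cM\to\cT$.

\begin{proposition}\label{prop:points}
The morphism $\pi$ is bijective on geometric points. In particular,
$\cT$ is of finite type over $R$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:local}(c), a geometric point of $\cT$ is the
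law of an $I$-module which inverts a matrix of each admissible type. As
$I$ is good, this module is $\Gamma_IE$ for a semistable $E$. Suppose
that two polystable sheaves give the same point. For a suitable
$\sigma$, their $I$-modules are semisimple $\cC$-modules, by the end of
\S\ref{sub:good}. They are isomorphic by
Proposition~\ref{prop:local}(c), and so are the sheaves, by
Proposition~\ref{prop:trunc}. Finally, $\cT$ is quasi-compact because
$\cM$ is.
\end{proof}

Together with (D3), this shows that the simple modules of the category
$\bar\cC$ in Proposition~\ref{prop:local}(d) are the $\Gamma_IE'$, for
$E'$ a stable factor of the corresponding sheaf. By
Proposition~\ref{prop:trunc}(a), \emph{every finite $\bar\cC$-module
comes from $\cS_B$.}

\subsection{Separation by theta functions}\label{sub:sep}

Fix an admissible pair $(i,j)$ in $I$, and let $u_0,v_0$ be the least
positive integers with $v_0P(i)=u_0P(j)$. A matrix of type $(i,j)$ has
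\emph{level} $\ell$ if it maps $i^{\oplus\ell v_0}$ to
$j^{\oplus\ell u_0}$. These are the matrices whose theta functions are
studied in \cite{AK}.

\begin{lemma}\label{lem:sep}
Let $\theta,\theta'$ be non-degenerate theta laws over a test ring, both
taking a unit value on a matrix $s$ of level $\ell$. If they are
proportional, as polynomial laws, at each level divisible by $\ell$,
then $\theta'$ is a rescaling of $\theta$.
\end{lemma}

\begin{proof}
Complete $s$ to a set $\sigma$, with one matrix of each admissible type,
on which both laws take unit values. For this it suffices to lift
general matrices of sufficiently divisible size from the residue field.
Let $\bar\cC$ be the image of $\cC$ in the product of the two
Cayley--Hamilton quotients. Both laws factor through it, and its finite
modules again come from $\cS_B$. Put $\cK=s^{-1}\cA_{\{i,j\},B}$.

We claim that, for a finite $\bar\cC$-module $M$, every $\cK$-submodule
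$M'$ of $(M_i,M_j)$ is the restriction of a $\bar\cC$-submodule. The
composition factors of $M$ restrict to stable Kronecker modules
$\Gamma_{\{i,j\}}E'$, which are simple over $\cK$. So, if $M'\neq0$, it
contains one of these. Write $M=\Gamma_IF$, and apply
Theorem~\ref{thm:AK}(b) to the subsheaf of $F$ killed by the maximal
ideal of $B$. It shows that the inclusion comes from a map
$\Gamma_IE'\to M$, which is injective because its source is simple.
Passing to the quotient, the claim follows by induction on length.

Apply the claim to $M=\bar\cC(i,-)$, with $M'$ the image of $\cK(i,-)$.
As $M'$ contains the generator $1_i$, we find that
\begin{equation}\label{eq:onto}
 \End_\cK(i)\to\End_{\bar\cC}(i)\quad\text{is surjective.}
\end{equation}

Let $g\in\End_\cK(i)$, after any base change. Then $s(g\oplus1)$ is a
sum of words $h_0s^{-1}h_1\cdots s^{-1}h_r$, where all the $h_\nu$ are
matrices of level $\ell$. It therefore has the form $z-yS^{-1}x$, where
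$S$ is block triangular with diagonal blocks $s$, and every block of
$S,x,y,z$ has level $\ell$. By \eqref{eq:schur},
\[
 \theta(g)=\theta\mat{S&x\\y&z}\Big/\theta(S\oplus s).
\]
This is a ratio of two values at one level divisible by $\ell$, so
$\theta(g)=\theta'(g)$. By \eqref{eq:onto}, the laws agree on
$\End_\cC(i)$, and by Lemma~\ref{lem:formal}(b) they agree on
$\End_\cC(i^{\oplus q})$ for all $q$.

For any $i'\in I$, connectedness gives an isomorphism
$i'^{\oplus p}\cong i^{\oplus q}$ in $\cC$, with $p>0$. Conjugating
$g\oplus1$ by it shows that the laws agree on each $g\in\End_\cC(i')$.
Hence $D_\theta=D_{\theta'}$, by Lemma~\ref{lem:formal}(b) again, and
Proposition~\ref{prop:local}(b) applies.
\end{proof}

Let $V_\ell\subset\fD$ be the finite $R$-module spanned by the
coefficients of $\theta$ at level $\ell$. Its elements are sections of a
line bundle on $\cT$. When $R$ is an infinite field, $V_\ell$ is spanned
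by the values $\theta(\delta)$ themselves.

\begin{proposition}\label{prop:embed}
For all sufficiently divisible $\ell$, the module $V_\ell$ defines a
closed immersion $f_\ell\colon\cT\to\PP(V_\ell)$.
\end{proposition}

\begin{proof}
By non-degeneracy, (T2) and quasi-compactness, $V_\ell$ has no base
points for sufficiently divisible $\ell$. Let
$Z_\ell\subset\cT\times_R\cT$ be the closed subscheme on which the two
maps to $\PP(V_\ell)$ agree. If $\ell$ divides $\ell'$, then
$Z_{\ell'}\subset Z_\ell$, as one sees by evaluating on matrices
$\delta\oplus s\oplus\dots\oplus s$. Since $\cT\times_R\cT$ is
noetherian, $Z_\ell$ is independent of $\ell$ once $\ell$ is
sufficiently divisible. Lemmas~\ref{lem:sep} and~\ref{lem:test} then
show that $f_\ell$ is a monomorphism. In particular $\cT$ is separated.
Being the image of $\cM$, it is proper, and a proper monomorphism is a
closed immersion.
\end{proof}

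\subsection{Comparison of scheme structures}\label{sub:comp}

\begin{proposition}\label{prop:comp}
The morphism $\pi$ is a finite universal homeomorphism. It is an
isomorphism over the stable locus, and everywhere if $\QQ\subset R$.
\end{proposition}

\begin{proof}
The first assertion holds because $\pi$ is proper and bijective on
geometric points. The others may be checked after the smooth base
changes $\cT_\sigma\to\cT$. The scheme
$\cM_\sigma=\cM\times_\cT\cT_\sigma$ is flat over $\cM$, so it
corepresents the functor of families $E$ for which $\Gamma_IE$ inverts
$\sigma$.

Over an algebraically closed field, a $d$-dimensional $C$-module has
dimension vector $(P(i))$, and so comes from a semistable sheaf. By
Proposition~\ref{prop:trunc}(b), the above functor is therefore locally
isomorphic to the quotient functor of $\Rep_d(C)$ by $\GL_d$. Thus
$\cM_\sigma$ is the categorical quotient \cite[Lemma 4.7]{AK}. The same
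holds over the stable locus, which corresponds to the simple
$C$-modules. By (D4), the composite
\[
 \cM_\sigma\to\cT_\sigma\to\Det_d(C)
\]
is an isomorphism in the cases stated. The second map is a closed
immersion, so both maps are isomorphisms there.
\end{proof}

\subsection{Independence of the interval}\label{sub:indep}

\begin{proposition}\label{prop:indep}
If $I\subset I'$ are good, then restriction $\cT_{I'}\to\cT_I$ is an
isomorphism.
\end{proposition}

\begin{proof}
It is injective on test rings, by Proposition~\ref{prop:embed} applied
to $I'$ and an admissible pair in $I$. By Lemma~\ref{lem:test}, it
remains to extend to $I'$ a non-degenerate law $\theta$ on $I$ over a
test ring $B$.

Let $\bar\cC$ be as in Proposition~\ref{prop:local}(d). Each finite
$\bar\cC$-module $M$ is $\Gamma_IF$ for some $F\in\cS_B$. For $j\in I'$,
the functor $M\mapsto H^0(F(j))$ is exact, so it is $\Hom(Q_j,-)$ for a
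finite projective $\bar\cC$-module $Q_j$. Let $\cC'$ be the category of
sequences in $I'$, whose morphisms are the natural transformations
between the corresponding sums of these functors. It contains $\bar\cC$
as a full subcategory, and the action of $A$ gives a functor
$\cA_{I',B}\to\cC'$.

The projective cover of $\Gamma_IE'$ occurs $h^0(E'(j))$ times in $Q_j$,
and this number is proportional to $P(j)$. Hence objects of $\cC'$ of
equal rank are isomorphic. Also, each $P(j)$ is an integer combination
of the $P(i)$ for $i\in I$, since $I$ contains $N+1$ consecutive
integers. So, given $j\in I'\setminus I$, we can choose sequences $c,c'$
in $I$, with $\rk c$ even, and an isomorphism $j\oplus c\cong c'$.

We extend $\theta$ to one such $j$ at a time. For a sequence $a$ and a
large integer $r$, pair the occurrences of $j$ in $a$ with distinct
copies of $c$. This gives an isomorphism $\psi_a$ from
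$a\oplus c^{\oplus r}$ to a sequence in which $c'$ has replaced $j$. For
a balanced $f\colon a\to b$, put
\[
 \theta(f)=\theta\bigl(\psi_b(f\oplus1)\psi_a^{-1}\bigr).
\]
This does not depend on $r$. Nor does it depend on the pairings. Indeed,
after adding two more copies of $c$, any transposition of copies is
conjugate to the transposition of the new ones, which has value $1$ as
$\rk c$ is even. Properties (T1), (T2) and the sign rule now follow,
because moving a copy of $c$ has no effect and
$\rk c'\equiv P(j)\pmod2$. The isomorphism $j\oplus c\cong c'$ gives
$\theta(t\cdot1_j)\,t^{\rk c}=t^{\rk c'}$ in $B[t]$, which completes
(T3).

Pulling back from $\cC'$ gives a theta law on $I'$. By
Theorem~\ref{thm:AK}, for each admissible pair in $I'$ there is a matrix
of that type which is inverted by all the stable factors involved. Any
lift of it is invertible in $\cC'$, so the law is non-degenerate.
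\end{proof}

\subsection{Conclusions}\label{sub:conc}

\begin{theorem}\label{thm:main}
Let $I=[n,m]$, with $n\geq n_0$ and $m$ sufficiently large. The functor
of non-degenerate theta laws, up to rescaling, is represented by a
projective $R$-scheme $\cT$, which does not depend on $I$.
\begin{enumerate}
\item[(a)] The geometric points of $\cT$ correspond, by
$E\mapsto\theta_E$, to the S-equivalence classes of semistable sheaves
with Hilbert polynomial $P$ on the geometric fibres of $X$.
\item[(b)] The morphism $\pi\colon\cM\to\cT$ is a finite universal
homeomorphism and an isomorphism over the stable locus. In
characteristic zero it is an isomorphism, so that $\cM$ represents the
functor.
\item[(c)] For any admissible pair in $I$, the theta functions of
sufficiently divisible level embed $\cT$ as a closed subscheme of a
projective space over $R$.
\item[(d)] The formation of $\cT$ commutes with arbitrary base change. A
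graded surjection $A\to A'$ induces a closed immersion of the
corresponding schemes.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:good}, the interval is good, and any two good
intervals lie in a third. Everything but (d) now follows from
Propositions~\ref{prop:rep}, \ref{prop:points}, \ref{prop:embed},
\ref{prop:comp} and~\ref{prop:indep}. For (d), a theta law over $B$
depends only on $A\otimes_RB$, which gives base change. Divided powers
preserve surjections, so $A\to A'$ induces a graded surjection
$\fD\to\fD'$, and hence a closed immersion of the quotients of the
non-degenerate loci.
\end{proof}

\begin{remark}
The morphism in \cite[Theorem 7.10]{AK} is $f_\ell\circ\pi$. Any failure
of it to be a closed immersion in characteristic $p$ is therefore due
entirely to $\pi$.
\end{remark}

\end{document}
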